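\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Vg}{\mathcal V}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Dg}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\jx}{\langle x\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On the existence and completeness of eigenfunctions for
Schr\"odinger operators with a sign-changing imaginary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study accretive Schr\"odinger operators in $\R^d$ whose numerical range
may fill a half-plane, in which case the Schatten class criterion for
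completeness fails for every $d\geq2$. We prove that the generalized
eigenfunctions are complete for all polynomial potentials of degree greater
than $\max(d,2)$ with non-degenerate principal part. We also prove that
$-\Delta+i\phi$ has infinitely many eigenvalues for every real,
non-degenerate, homogeneous $\phi$ of degree greater than $1$ which is smooth
away from the origin, with the possible exception of some odd polynomials in
dimension $d\geq4$. Within this class, and up to that exception, this answers
a question of Arnaiz, Bony and Michel. As a further application, we show that
a family of magnetic operators from superconductivity, introduced by Almog and
Helffer, has an infinite discrete spectrum.
\end{abstract}

\section{Introduction}
\label{sec:1}

For a non-selfadjoint operator, compactness of the resolvent guarantees
neither that the generalized eigenfunctions are complete (that is, span a
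dense subspace), nor that a single eigenvalue exists. Almog and Helffer
\cite{AH} examined both questions for magnetic Schr\"odinger operators with a
complex potential. They determine the Schatten class $C^p$ of the resolvent,
and then apply the classical criterion by which completeness holds when the
numerical range lies in a sector of opening $\pi/p$.

This criterion is of limited use for the operators $-\Delta_A+i\phi$, which
arise in superconductivity, in the theory of shear flows and in
$\mathcal{PT}$-symmetric quantum mechanics. If the real potential $\phi$ tends
to $+\infty$ in some directions and to $-\infty$ in others, the relevant
sector is a half-plane, and the resolvent has to be of trace class. For $d=1$
this covers potentials of superquadratic growth, such as $ix^3$
(cf.\ \cite{SK,AH,GS}). For $d\geq2$ it covers nothing. Thus, for the planar
operators
\begin{equation}\label{eq:zn}
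 -\Delta_A+i\phi\,,\qquad \operatorname{curl}A+i\phi=(x_1+ix_2)^n\,,
\end{equation}
it is observed in \cite[\S4.2.1]{AH} that the criterion fails for every $n$.
The difficulty is genuine, since the spectrum is empty when $n=1$ \cite{AHP}.

Completeness beyond the classical angle has since been obtained for
$-d^2/dx^2+cx^\alpha$ on the half-line by Savchuk and Shkalikov \cite{SS} and
by Tumanov \cite{Tu}, using the asymptotic theory of ordinary differential
equations. In several dimensions, and for a sign-changing $\phi$, we know of
no completeness result apart from quadratic operators (cf.\ \cite{AV}) and
operators with separated variables. Even the existence of eigenvalues is an
issue. Arnaiz, Bony and Michel \cite{ABM} have recently shown that the
leftmost eigenvalues of $-h^2\Delta+i\phi$ are governed, as $h\to0$, by model
operators in $\R^d$ with a non-degenerate homogeneous potential. They leave
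open whether these models always have an infinite, or at least a non-empty,
spectrum \cite[\S1.2]{ABM}. They give a positive answer when the potential has
a sign, and when it is a sum of monomials in separate variables.

We address both questions here. Let
\begin{equation}\label{eq:P}
 \PP=-\Delta_A+V=-\sum_{j=1}^d(\partial_{x_j}-iA_j)^2+V
 \qquad\text{in }L^2(\R^d,\C)\,,
\end{equation}
with its maximal domain. Throughout, the $A_j$ are real polynomials, $V$ is
continuous, and $\Re V$ is bounded from below.

Suppose first that $V$ is a polynomial of degree $m$, and let $V_m$ denote its
homogeneous part of degree $m$. We assume that
\begin{equation}\label{eq:nd}
 \nabla V_m(x)\neq0\qquad\text{for all }x\in\R^d\setminus\{0\}\,.
\end{equation}
This is not an ellipticity condition, as $V_m$ may vanish on a cone. Since
$\Re V_m\geq0$, there is a smallest closed interval
$[\theta_-,\theta_+]\subset[-\pi/2,\pi/2]$ containing the arguments of all the
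non-zero values of $V_m$ on $\R^d$. Our first result is the following.

\begin{theorem}\label{thm:1}
Let $V$ be a polynomial of degree $m\geq3$ satisfying \eqref{eq:nd}, and let
$\deg A<m/2$. Then $\PP$ has a compact resolvent, and
\begin{enumerate}
\item for every $\epsilon>0$, all but finitely many eigenvalues satisfy
\[
 \frac{2\theta_-}{m+2}-\epsilon\leq\arg\lambda\leq
 \frac{2\theta_+}{m+2}+\epsilon\,;
\]
\item the generalized eigenfunctions are complete in $L^2(\R^d,\C)$ if
\begin{equation}\label{eq:angle}
 d\,(\theta_+-\theta_-)<\pi m\,,
\end{equation}
and in particular whenever $m>d$.
\end{enumerate}
\end{theorem}

In the plane, \eqref{eq:angle} is therefore automatic. Our second result
concerns the model operators of \cite{ABM}, in any dimension.

\begin{theorem}\label{thm:2}
Let $\phi:\R^d\to\R$ be positively homogeneous of degree $\alpha>1$. Suppose
that on $\R^d\setminus\{0\}$ it is of class $C^\infty$ and has no critical
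point. Then $-\Delta+i\phi$ has infinitely many eigenvalues, except possibly
when $\phi$ is a polynomial of odd degree $m$, with $3\leq m<d$, for which the
oscillatory integral $\int_{\R^d}e^{-i\phi}dx$ vanishes. In particular, there
is no exception when $d\leq3$.
\end{theorem}

Even polynomials, as well as \eqref{eq:zn}, are handled by the next theorem.
It requires no homogeneity, and no relation between $p$ and the numerical
range.

\begin{theorem}\label{thm:3}
Suppose that the resolvent of $\PP$ is in $C^p$ for some $p<\infty$. Let
$R\in O(d)$ be of prime order, with $\det(I-R)\neq0$, and suppose that
\[
 V(Rx)=V(x)\,,\qquad A(Rx)=RA(x)\,.
\]
Then $\PP$ has infinitely many eigenvalues.
\end{theorem}

Non-degeneracy cannot be dropped from Theorems \ref{thm:1} and \ref{thm:2}:
we show that $-\Delta+ix_1^2x_2$ has an empty spectrum in $\R^2$. We do not
know whether \eqref{eq:angle} is needed, or whether the exception in
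Theorem~\ref{thm:2} ever occurs. We also note that \cite{ABM} allows
potentials which are only of class $C^1$. At that regularity we obtain an
answer for symmetric potentials only, for instance for all even ones.

The proof of Theorem \ref{thm:1} uses complex deformations of $\R^d$
\cite{AC,SjZ}. A first deformation, in the spirit of \cite{DSZ}, makes the
operator elliptic at infinity, and a second one rotates its numerical range.
As is remarked in \cite[\S4.2.2]{AH}, such an operation preserves eigenvalues,
but it is not clear that it preserves completeness. The main point is
Proposition~\ref{prop:transfer}, which shows that undoing the deformation
costs only a factor $\exp(C|\lambda|^{1/2+1/m})$ in the resolvent estimates.
The exponent is independent of $d$, and is smaller than $1$.

Theorems \ref{thm:2} and \ref{thm:3} rely on Lidskii's trace theorem, which
was used to produce eigenvalues in \cite{CHL,HRW}. The leading term of the
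heat trace is here an oscillatory integral, of which we cannot assert in
general that it is non-zero. We therefore remove the leading terms by taking
finite differences in the diffusion constant, and isolate a term which is
quadratic in $\phi$ and has a sign. The idea of exploiting the sign of the
quadratic term comes from the theory of resonances \cite{SBZ,SmZ}. The trace
computed in the proof of Theorem~\ref{thm:3} is the fixed point contribution
of Atiyah and Bott \cite{AB}.

The paper is organized in the following way. Section \ref{sec:2} collects the
basic properties of $\PP$. Theorem \ref{thm:1} is proved in Section
\ref{sec:3}, and Theorems \ref{thm:2} and \ref{thm:3} in Section \ref{sec:4}.
The last section is devoted to examples.

\section{The operator and its resolvent}
\label{sec:2}

\subsection{Preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm, and $\jx=(1+|x|^2)^{1/2}$. We fix
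$\chi\in C_0^\infty(\R^d,[0,1])$, equal to $1$ for $|x|\leq1$ and to $0$ for
$|x|\geq2$, and set $\chi_L=\chi(\cdot/L)$. Adding a constant to $V$, we
assume from now on that $\Re V\geq0$. The domain of $\PP$ is
\begin{equation}\label{eq:dom}
 D(\PP)=\{u\in L^2\,|\,(-\Delta_A+V)u\in L^2\}\,.
\end{equation}
Every $u\in D(\PP)$ is in $H^2_{loc}$, and
\[
 \Re\langle\PP u,\chi_L^2u\rangle
 =\|\nabla_A(\chi_Lu)\|^2+\int\Re V\,|\chi_Lu|^2dx-\|u\nabla\chi_L\|^2 .
\]
It follows that $\nabla_Au\in L^2$, and then that $\chi_Lu\to u$ in the graph
norm. Hence $C_0^\infty$ is a core, and $\PP^*$ is the maximal operator with
potential $\bar V$. Both operators are accretive, so that $\PP$ is maximal
accretive. It coincides with the realization constructed in \cite{AH} whenever
the latter is defined.

\subsection{The Schatten class}

We need a criterion which allows $V$ to vanish on an unbounded set. Estimates
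of the following kind are well known (cf.\ \cite{CZG,ABM}).

\begin{lemma}\label{lem:schatten}
Let $\phi=\Im V$ be of class $C^1$, and let $M=\jx^\beta$ with $\beta>0$.
Suppose that there is a real $C^1$ vector field $X$, bounded together with its
first derivatives, such that for some $c,C>0$
\[
 |\nabla\phi|\leq CM\,,\qquad \Re V+X\cdot\nabla\phi\geq cM-C\,.
\]
Then $(\PP+1)^{-1}\in C^p$ for some $p<\infty$.
\end{lemma}

\begin{proof}
Let $u\in C_0^\infty$ and $E=(\|\PP u\|+\|u\|)\|u\|$. Then
\[
 \|\nabla_Au\|^2+\int\Re V\,|u|^2dx+\|u\|^2\leq E\,.
\]
Set $s=M^{-2/3}\phi$ and $w=s/\langle s\rangle$, so that
\[
 \nabla w=\langle s\rangle^{-3}M^{-2/3}\nabla\phi+O(1)=O(M^{1/3})\,.
\]
The imaginary part of $\langle\PP u,wu\rangle$ yields
\[
 \int M^{2/3}s^2\langle s\rangle^{-1}|u|^2dx\leq E+CE^{1/2}\|M^{1/3}u\|\,.
\]
Furthermore,
\[
 \operatorname{div}(M^{1/3}wX)\geq
 c\langle s\rangle^{-3}M^{2/3}-\Re V-CM^{1/3}.
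\]
We multiply by $|u|^2$ and integrate by parts. As
$\nabla|u|^2=2\Re(\bar u\nabla_Au)$,
\[
 \int M^{2/3}\langle s\rangle^{-3}|u|^2dx\leq CE+CE^{1/2}\|M^{1/3}u\|\,.
\]
The function $s^2\langle s\rangle^{-1}+\langle s\rangle^{-3}$ has a positive
lower bound, and hence $\|M^{1/3}u\|^2\leq CE$. Consequently
$H^{1/2}(\PP+1)^{-1}$ is bounded, where $H=-\Delta_A+M^{2/3}$. The standard
bound
\begin{equation}\label{eq:GT}
 \Tr e^{-t(-\Delta_A+U)}\leq(4\pi t)^{-d/2}\int e^{-tU}dx\,,\qquad U\geq0\,,
\end{equation}
shows that $H^{-1/2}\in C^p$ for large $p$.
\end{proof}

The lemma applies, with $\beta=\alpha-1$ and any $A$, when $V=i\phi$ and
$\phi\in C^1$ is homogeneous of degree $\alpha>1$ with no critical point other
than $0$. It suffices to take for $X$ a smooth field which, for $|x|\geq1$, is
homogeneous of degree $0$ and close to $\nabla\phi/|\nabla\phi|$.

\subsection{Traces}

Let $(b_s)_{0\leq s\leq1}$ be the Brownian bridge in $\R^d$ normalized by
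$\E\,b^j_sb^k_{s'}=2\delta_{jk}s(1-s')$ for $s\leq s'$. The random variable
$b^*=\sup_s|b_s|$ has moments of all orders. By the Feynman--Kac--It\^o
formula \cite[\S15]{Si}, the kernel of $e^{-t\PP}$ is
\begin{equation}\label{eq:FK}
 K_t(x,y)=\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{d/2}}\;
 \E\exp\Big(-i\int_0^1A(\omega_s)\circ d\omega_s
 -t\int_0^1V(\omega_s)\,ds\Big),
\end{equation}
where $\omega_s=x+s(y-x)+\sqrt t\,b_s$. (The formula extends from real to
bounded complex $V$ by analytic continuation. It then extends to our $V$ by
truncation, since $C_0^\infty$ is a core.) The Stratonovich integral in
\eqref{eq:FK} is a real polynomial in $(x,y,\sqrt t)$ with random
coefficients, and vanishes at $(0,0,0)$. The expectation is therefore
continuous in $(x,y,t)$, is bounded by $1$ in modulus, and tends to $1$ as
$(x,y,t)\to0$.

Suppose that the resolvent of $\PP$ is in $C^p$. Let $r>0$, let
$N>\max(p,d/2)$ be an integer, and set $U_Ru=u\circ R$ for $R\in O(d)$. Then
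$B=U_R(\PP+r)^{-N}$ is of trace class and has a continuous kernel. Hence
$\Tr(\chi_LB)$ is the integral of the kernel of $\chi_LB$ over the diagonal
\cite{Br}. Since $\Tr(\chi_LB)\to\Tr B$, we obtain
\begin{equation}\label{eq:trace}
 \Tr\big(U_R(\PP+r)^{-N}\big)=\lim_{L\to\infty}
 \int_0^\infty\frac{t^{N-1}e^{-rt}}{(N-1)!}
 \int\chi_L(x)K_t(Rx,x)\,dx\,dt\,.
\end{equation}

\section{Completeness}
\label{sec:3}

In this section $V$ and $A$ are as in Theorem \ref{thm:1}. We set
\[
 \kappa=\frac12+\frac1m<1\,,\qquad Y(x)=\jx^{2-m}\,\nabla\Im V_m(x)\,.
\]
Note that $\partial^\nu Y=O(\jx^{1-|\nu|})$. As $\Re V_m\geq0$, the gradient
of $\Re V_m$ vanishes wherever $\Re V_m$ does. Hence, by \eqref{eq:nd},
$\Re V_m+|\nabla\Im V_m|^2>0$ on the unit sphere, and
\begin{equation}\label{eq:escape}
 \Re V+Y\cdot\nabla\Im V\geq c\jx^m-C\,.
\end{equation}
The same inequality holds with $V_m$ in place of $V$. Lemma
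\ref{lem:schatten}, with $X=Y/\jx$ and $\beta=m-1$, shows that $\PP$ has a
compact resolvent.

\subsection{The deformed operators}

Fix $0<\epsilon<1/(m+2)$, and let
\[
 \vartheta_\pm=\Big(1-\frac\epsilon2\Big)\frac{\theta_\pm}{m+2}\,,\qquad
 \vartheta_0=\Big(1-\frac\epsilon2\Big)\frac{\pi}{2(m+2)}\,.
\]
For small $\tau\geq0$ and $|\vartheta|\leq\vartheta_0$ we define
\[
 z=z_{\tau,\vartheta}(x)=e^{-i\vartheta}\big(x-i\tau Y(x)\big)\,,\qquad
 \partial_z={}^t\big(z'(x)\big)^{-1}\partial_x\,,
\]
and
\[
 \PP_{\tau,\vartheta}=-\sum_{j=1}^d\big(\partial_{z_j}-iA_j(z)\big)^2+V(z)\,.
\]
This is a differential operator in the variable $x\in\R^d$. Let $\Vg$ be the
space of all $u$ for which
\[
 \|u\|_\Vg^2=\|\nabla u\|^2+\|\jx^{m/2}u\|^2<\infty\,.
\]
Then $\PP_{\tau,\vartheta}:\Vg\to\Vg'$ is bounded and depends smoothly on
$(\tau,\vartheta)$. For $\tau>0$ we also regard it as an operator in $L^2$,
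with domain $\{u\in\Vg\,|\,\PP_{\tau,\vartheta}u\in L^2\}$.

\begin{lemma}\label{lem:coercive}
If $\tau_0>0$ is small enough, there exist $c,C>0$ such that
\begin{equation}\label{eq:coercive}
 \Re\big(e^{im\vartheta}\langle\PP_{\tau,\vartheta}u,u\rangle\big)
 \geq c\,\tau\|u\|_\Vg^2-C\|u\|^2\,,\qquad u\in\Vg\,,
\end{equation}
both for $0<\tau\leq\tau_0$, $\vartheta=0$, and for $\tau=\tau_0$,
$|\vartheta|\leq\vartheta_0$. Moreover, for all sufficiently large $|\lambda|$,
\begin{equation}\label{eq:rays}
\begin{aligned}
 \|(\PP_{\tau_0,\vartheta_+}-\lambda)^{-1}\|&\leq1
 &&\text{if }\ \tfrac{2\theta_+}{m+2}+3\epsilon\leq\arg\lambda\leq\pi\,,\\
 \|(\PP_{\tau_0,\vartheta_-}-\lambda)^{-1}\|&\leq1
 &&\text{if }\ -\pi\leq\arg\lambda\leq\tfrac{2\theta_-}{m+2}-3\epsilon\,.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We write $\|u\|_*=\|\jx^{(m-1)/2}u\|$. For every $\eta>0$ we have
$\|u\|_*\leq\eta\|u\|_\Vg+C_\eta\|u\|$. Recall also that $\deg A\leq(m-1)/2$.

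\medskip\noindent
{\bf Step 1}: The case $\vartheta=0$.

By Taylor's formula, the inequality $\Re V\geq\tau\Re V$, and
\eqref{eq:escape}, we have for small $\tau$
\begin{equation}\label{eq:ReV}
 \Re V(x-i\tau Y)\geq\tau(\Re V+Y\cdot\nabla\Im V)-C\tau^2\jx^m
 \geq c\tau\jx^m-C\,,
\end{equation}
and likewise for $V_m$. The remaining part of $\PP_{\tau,0}$ differs from
$-\Delta_A$ by an operator
$\tau(\operatorname{div}a_2\nabla+a_1\cdot\nabla+a_0)$ in which, uniformly in
$\tau$, $a_2=O(1)$, $a_1=O(\jx^{(m-1)/2})$ and $a_0=O(\jx^{m-1})$. Therefore
\[
 \Re\langle\PP_{\tau,0}u,u\rangle\geq\|\nabla_Au\|^2+c\tau\|\jx^{m/2}u\|^2
 -C\tau\big(\|\nabla u\|^2+\|u\|_*^2\big)-C\|u\|^2 .
\]
Since $\|\nabla u\|^2\leq2\|\nabla_Au\|^2+C\|u\|_*^2$, we obtain
\eqref{eq:coercive} for small $\tau$.

\medskip\noindent
{\bf Step 2}: The case $\tau=\tau_0$.

Let $S$ be the closed convex cone of all $\zeta$ with $\Re\zeta\geq0$ and
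$\theta_--\epsilon\leq\arg\zeta\leq\theta_++\epsilon$, and let
$W=V_m(x-i\tau_0Y)$. If $\tau_0$ is small, there exists $L$ such that
\[
 \Re W\geq c\tau_0\jx^m\quad\text{and}\quad W\in S
 \qquad\text{for }|x|\geq L\,.
\]
The first assertion follows from \eqref{eq:ReV}. If $V_m$ has no zero on the
unit sphere, the second one follows from $W=V_m(1+O(\tau_0))$ for $|x|\geq1$.
If it has a zero, then $\nabla V_m$ is purely imaginary and non-zero at that
point. In this case $\theta_\pm=\pm\pi/2$, and $S$ is the whole right
half-plane.

We now write
$e^{im\vartheta}\langle\PP_{\tau_0,\vartheta}u,u\rangle=q[u]+q_1[u]$, where
\[
 q[u]=e^{i(m+2)\vartheta}\langle G\nabla u,\nabla u\rangle
 +\int_{|x|\geq L}W|u|^2dx\,,\qquad G=I+O(\tau_0)\,,
\]
and, for every $\eta>0$,
\[
 |q_1[u]|\leq C(\|\nabla u\|+\|u\|_*)\|u\|_*
 \leq\eta\|u\|_\Vg^2+C_\eta\|u\|^2 .
\]
As $(m+2)\vartheta_0<\pi/2$, we have
$\Re q[u]\geq c\tau_0\|u\|_\Vg^2-C\|u\|^2$ if $\tau_0$ is small. This proves
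\eqref{eq:coercive}. Since $\Vg$ is compactly embedded in $L^2$, it follows
that $\PP_{\tau,\vartheta}-\lambda:\Vg\to\Vg'$ is a Fredholm operator of index
$0$ for all $\lambda\in\C$, and for all the parameters in the statement.

\medskip\noindent
{\bf Step 3}: Proof of \eqref{eq:rays}.

Since $|(m+2)\vartheta_\pm-\theta_\pm|\leq\pi\epsilon/4$, we have $q[u]\in S$
for $\vartheta=\vartheta_\pm$ and small $\tau_0$. By Step 2,
$|q_1[u]|\leq\eta|q[u]|+C_\eta$ for $\|u\|=1$ and any $\eta>0$. If $\lambda$
is as in the first line of \eqref{eq:rays}, then
\[
 \theta_++2\epsilon\leq m\vartheta_++\arg\lambda\leq\frac{3\pi}2-2\epsilon\,.
\]
Thus $e^{im\vartheta_+}\lambda$ is at angular distance at least $\epsilon$
from $S$. Choosing $\eta$ small, we find that for large $|\lambda|$ the
distance from $\lambda$ to the numerical range of $\PP_{\tau_0,\vartheta_+}$
is at least $1$. Together with the Fredholm property, this gives the first
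line of \eqref{eq:rays}. The second line is proved in the same way.
\end{proof}

Let $\Gg$ be the linear span of the entire functions $e^{-k(z-a)^2}$, where
$k>0$, $a\in\C^d$, and $z^2=\sum z_j^2$. As $2\vartheta_0<\pi/5$, we may take
$\tau_0$ so small that, on all the above deformations,
\[
 \Re\big(z(x)-z(y)\big)^2\geq\tfrac12|x-y|^2 .
\]
Then $g\circ z$ is in the Schwartz space $\mathcal S$ for all $g\in\Gg$.
Furthermore,
\begin{equation}\label{eq:dense}
 \{g\circ z\,|\,g\in\Gg\}\ \text{ is dense in }L^2 .
\end{equation}
This follows by the argument of \cite{BT}. If $f\in L^2$ and $y$ is a Lebesgue
point of $f$, then
\[
 k^{d/2}\int f(x)\,e^{-k(z(x)-z(y))^2}dx\xrightarrow[k\to\infty]{}
 \frac{\pi^{d/2}f(y)}{\det z'(y)}\,,
\]
so that $f=0$ if all these integrals vanish.

\subsection{Comparison with the original operator}

\begin{proposition}\label{prop:transfer}
Let $|\vartheta|\leq\vartheta_0$ and $\lambda\in\rho(\PP_{\tau_0,\vartheta})$.
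Then $\lambda\in\rho(\PP)$, and for every $g\in\Gg$
\begin{equation}\label{eq:transfer}
 \|(\PP-\lambda)^{-1}g\|\leq C_g\,e^{C|\lambda|^\kappa}
 \big(1+\|(\PP_{\tau_0,\vartheta}-\lambda)^{-1}\|\big)\,,
\end{equation}
where $C$ and $C_g$ are independent of $\lambda$.
\end{proposition}

\begin{proof}
We parametrize by arc length $\sigma\in[0,\sigma_1]$ the broken line which
joins $(0,0)$ to $(\tau_0,0)$ and then to $(\tau_0,\vartheta)$. Thus
$\tau=\min(\sigma,\tau_0)$. We use the notation $z_\sigma$, $\PP_\sigma$ and
$g_\sigma=g\circ z_\sigma$. Derivatives in $\sigma$ are taken away from the
corner $\sigma=\tau_0$.

Invertibility of $\PP_\sigma-\lambda:\Vg\to\Vg'$ is an open condition in
$\sigma$. Let $(\sigma_*,\sigma_1]$, with $\sigma_*\geq0$, be the largest
interval of this form on which it holds. On that interval we set
\[
 w_\sigma=(\PP_\sigma-\lambda)^{-1}g_\sigma\,.
\]
This is a continuous and piecewise $C^1$ function of $\sigma$ with values in
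$\Vg$.

\medskip\noindent
{\bf Step 1}: We prove that
\begin{equation}\label{eq:transport}
 \partial_\sigma w_\sigma=Z_\sigma w_\sigma\,,\qquad\text{where }\
 Z_\sigma=(\partial_\sigma z_\sigma)\cdot\partial_z\,.
\end{equation}

We first note that $w_\sigma\in\mathcal S$. Indeed, let
$\varrho=(\jx/\langle\delta x\rangle)^k$. This weight is bounded, and
$|\nabla\varrho|\leq C\varrho$ uniformly for $0<\delta<1$. Testing the
equation against $\varrho^2w_\sigma$ and using \eqref{eq:coercive} gives
\[
 \|\varrho w_\sigma\|_\Vg\leq C(\|\varrho w_\sigma\|+\|\varrho g_\sigma\|)\,,
\]
with $C$ independent of $\delta$. The part of $\|\varrho w_\sigma\|$ coming
from large $|x|$ can be absorbed in the left-hand side. Letting $\delta\to0$,
we get $\jx^kw_\sigma\in\Vg$ for all $k$. The equation is uniformly elliptic,
and all the derivatives of its coefficients are polynomially bounded. Interior
estimates then give $w_\sigma\in\mathcal S$.

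Consider next the complex vector fields
$\partial_\sigma-Z_\sigma,\partial_{z_1},\dots,\partial_{z_d}$ in the variables
$(\sigma,x)$. They form the basis dual to $d\sigma,dz_1,\dots,dz_d$. Their
brackets annihilate $\sigma,z_1,\dots,z_d$, and therefore vanish. Moreover,
$\partial_\sigma-Z_\sigma$ annihilates every entire function of $z$. Hence it
commutes with $\PP_\sigma$ and annihilates $g_\sigma$, so that
\[
 (\PP_\sigma-\lambda)(\partial_\sigma w_\sigma-Z_\sigma w_\sigma)=0\,.
\]
As $\partial_\sigma w_\sigma-Z_\sigma w_\sigma\in\Vg$, \eqref{eq:transport}
follows.

\medskip\noindent
{\bf Step 2}: We estimate $\|w_\sigma\|$.

Let $n(\sigma)=\|w_\sigma\|^2+\sup_{\sigma'}\|g_{\sigma'}\|^2$. By
\eqref{eq:coercive},
\begin{equation}\label{eq:Vbound}
 \|w_\sigma\|_\Vg^2\leq C\,\frac{1+|\lambda|}{\tau}\,n(\sigma)\,.
\end{equation}
The coefficients of $Z_\sigma$ are $O(\jx)$. By \eqref{eq:transport} and
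H\"older's inequality,
\[
 |n'(\sigma)|\leq C\|\nabla w_\sigma\|\,\|\jx w_\sigma\|
 \leq C\|w_\sigma\|_\Vg^{1+2/m}\|w_\sigma\|^{1-2/m}
 \leq C\Big(\frac{1+|\lambda|}{\tau}\Big)^{\kappa}n(\sigma)\,.
\]
Since $\kappa<1$, the factor $\tau^{-\kappa}$ is integrable on $(0,\sigma_1)$.
Gronwall's lemma then yields
\begin{equation}\label{eq:gronwall}
 n(\sigma)\leq e^{C(1+|\lambda|)^\kappa}n(\sigma_1)\,,\qquad
 \sigma_*<\sigma\leq\sigma_1\,,
\end{equation}
with $C$ independent of $\lambda$ and $\sigma_*$.

\medskip\noindent
{\bf Step 3}: We let $\sigma\downarrow\sigma_*$.

By \eqref{eq:gronwall}, a subsequence of $w_\sigma$ has a weak limit $w$ in
$L^2$, and $(\PP_{\sigma_*}-\lambda)w=g_{\sigma_*}$ in the sense of
distributions. Suppose that $\sigma_*>0$. Then $w\in\Vg$ by \eqref{eq:Vbound}.
As $g$ is arbitrary, \eqref{eq:dense} shows that $\PP_{\sigma_*}-\lambda$ has
a dense range. Being Fredholm of index $0$, it is invertible, which
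contradicts the definition of $\sigma_*$.

Hence $\sigma_*=0$, and by \eqref{eq:dom} we have $w\in D(\PP)$ and
$(\PP-\lambda)w=g$. Thus $\PP-\lambda$ has a dense range. Since $\PP$ has a
compact resolvent, $\lambda\in\rho(\PP)$. Finally, \eqref{eq:transfer} follows
from \eqref{eq:gronwall}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Let
\[
 \Sigma=\Big\{\lambda\in\C\,\Big|\,\frac{2\theta_-}{m+2}-3\epsilon
 <\arg\lambda<\frac{2\theta_+}{m+2}+3\epsilon\Big\}\,.
\]
By \eqref{eq:rays} and Proposition \ref{prop:transfer}, every sufficiently
large $\lambda\notin\Sigma$ belongs to $\rho(\PP)$. As $\epsilon$ is
arbitrarily small, the first statement is proved.

Assume now \eqref{eq:angle}, which is equivalent to
\[
 \frac{2(\theta_+-\theta_-)}{m+2}<\frac{\pi}{d\kappa}\,.
\]
We choose $p>d\kappa$ and $\epsilon$ so that the opening of $\Sigma$ is less
than $\min(\pi,\pi/p)$. Let $f$ be orthogonal to all the generalized
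eigenfunctions of $\PP$, let $g\in\Gg$, and set
\[
 F(\lambda)=\langle(\PP-\lambda)^{-1}g,f\rangle\,.
\]
The principal part of the resolvent at an eigenvalue takes its values in the
corresponding generalized eigenspace. Hence $F$ is entire.

We first show that $F$ is of order at most $p$. Let $H=-\Delta+\jx^m$. By
\eqref{eq:GT} we have $H^{-1}\in C^p$, since $p>d/2+d/m$. By
\eqref{eq:coercive}, for large $r$ the operator $B=(\PP_{\tau_0,0}+r)^{-1}$
has the form $H^{-1/2}B_0H^{-1/2}$ with $B_0$ bounded. Thus $B\in C^p$. By
Carleman's inequality \cite[\S XI.9]{DS}, the regularized determinant
$D(\lambda)$ of $I-(\lambda+r)B$ is an entire function, not identically zero,
such that
\[
 |D(\lambda)|\,\big(1+\|(\PP_{\tau_0,0}-\lambda)^{-1}\|\big)
 \leq Ce^{C|\lambda|^p}.
\]
By \eqref{eq:transfer}, both $D$ and $DF$ are of order at most $p$. The same
is then true of their quotient $F$, since it is entire.

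On the other hand, \eqref{eq:rays} and \eqref{eq:transfer} give
\begin{equation}\label{eq:Fout}
 |F(\lambda)|\leq Ce^{C|\lambda|^\kappa}\qquad\text{for }\lambda\notin\Sigma\,.
\end{equation}
Let $\psi$ be the argument of the bisector of $\Sigma$. For large $C'$, the
function $F(\lambda)\exp\big(-C'(e^{-i\psi}\lambda)^\kappa\big)$ is bounded on
$\partial\Sigma$. By the Phragm\'en--Lindel\"of principle it is bounded in
$\Sigma$. Hence \eqref{eq:Fout} holds in the whole plane, and $F$ is of order
at most $\kappa<1$.

By accretivity, $|F(\lambda)|\leq\|f\|\,\|g\|/|\Re\lambda|$ for
$\Re\lambda<0$. A second application of the Phragm\'en--Lindel\"of principle,
this time in the half-plane $\Re\lambda>-1$, shows that $F$ is bounded. It is
therefore constant, and the constant is $0$. Consequently
\[
 \langle g,f\rangle=\lim_{r\to+\infty}rF(-r)=0\qquad\text{for all }g\in\Gg\,,
\]
and $f=0$. \qed

\section{Existence of eigenvalues}
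\label{sec:4}

We recall Lidskii's theorem: the trace of a trace class operator is the sum of
its non-zero eigenvalues, repeated according to their algebraic multiplicity.

\subsection{Proof of Theorem \ref{thm:3}}

The substitution $x=\sqrt t\,y$ in \eqref{eq:FK} shows that
$\int|K_t(Rx,x)|\,dx$ is bounded in $t$. By dominated convergence it also
gives
\[
 \lim_{t\to0}\int K_t(Rx,x)\,dx=(4\pi)^{-d/2}\int e^{-|y-Ry|^2/4}dy
 =\frac1{\det(I-R)}\,.
\]
Here we used that $\det(I-R)>0$, as $R$ is orthogonal. Hence, by
\eqref{eq:trace},
\begin{equation}\label{eq:fixed}
 \lim_{r\to+\infty}r^N\Tr\big(U_R(\PP+r)^{-N}\big)=\frac1{\det(I-R)}\,.
\end{equation}

Let $q$ be the order of $R$, and let $\zeta=e^{2\pi i/q}$. The eigenspaces of
the unitary operator $U_R$ reduce $\PP$. Suppose that $\PP$ has only finitely
many eigenvalues $\lambda_1,\dots,\lambda_\nu$, counted with multiplicity,
where $\nu\geq0$. Applying Lidskii's theorem in each eigenspace of $U_R$, we
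get
\[
 \Tr\big(U_R(\PP+r)^{-N}\big)=\sum_{j=1}^\nu\zeta^{k_j}(\lambda_j+r)^{-N}
\]
for some integers $k_j$. If $\zeta^{l_1},\dots,\zeta^{l_d}$ are the
eigenvalues of $R$, then \eqref{eq:fixed} becomes
\[
 \prod_{i=1}^d(1-\zeta^{l_i})\;\sum_{j=1}^\nu\zeta^{k_j}=1\,.
\]
Since $q$ is prime, the minimal polynomial of $\zeta$ is
$1+X+\dots+X^{q-1}$. There is thus a ring homomorphism $\Z[\zeta]\to\Z/q\Z$
which sends $\zeta$ to $1$. It maps the left-hand side to $0$, and we have
reached a contradiction. \qed

\subsection{The heat trace for a homogeneous potential}

Let now $\PP=-\Delta+i\phi$, with $\phi$ as in Theorem \ref{thm:2}. For
$h\geq0$, $g\in\R$ and $L\geq1$ we define
\[
 \Phi_h(x)=\int_0^1\phi(x+hb_s)\,ds\,,\qquad
 \Theta_L(h,g)=\int\chi_L(x)\,\E\,e^{-ig\Phi_h(x)}dx\,.
\]
By \eqref{eq:FK},
\begin{equation}\label{eq:diag}
 \int\chi_L(x)K_t(x,x)\,dx=(4\pi t)^{-d/2}\,\Theta_L(\sqrt t,t)\,.
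\end{equation}
Let $\tilde\chi=-x\cdot\nabla\chi$, which is supported in $1\leq|x|\leq2$, and
let
\[
 J(h,k)=\E\int\tilde\chi(y)\,e^{-ik\Phi_h(y)}dy\,.
\]
We have $\chi_L=\chi+\int_1^L\tilde\chi(\cdot/\ell)\,d\ell/\ell$ and
$\Phi_h(\ell y)=\ell^\alpha\Phi_{h/\ell}(y)$. Therefore
\begin{equation}\label{eq:dyadic}
 \Theta_L(h,g)=\Theta_1(h,g)
 +\int_1^L\ell^{d-1}J(h/\ell,g\ell^\alpha)\,d\ell\,.
\end{equation}

\begin{lemma}\label{lem:J}
For every $M>0$ we have
\begin{equation}\label{eq:J1}
 |J(h,k)|\leq C_M\big(\langle k\rangle^{-M}+h^M\big)\,,
 \qquad h\geq0\,,\ k\in\R\,.
\end{equation}
Moreover, there exist $J_0,J_1,\dots\in C^\infty(\R)$ such that, for every
$n\geq1$ and $h_0>0$,
\begin{equation}\label{eq:J2}
 \Big|\partial_k^j\Big(J(h,k)-\sum_{l<n}h^{2l}J_l(k)\Big)\Big|\leq Ch^{2n}
\end{equation}
for $0\leq j\leq2$, $0\leq h\leq h_0$ and $k\in\R$.
\end{lemma}

\begin{proof}
Let $I(h,k)=\int\tilde\chi\,e^{-ik\Phi_h}dy$, so that $J=\E\,I$. There exists
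$\delta>0$ such that, whenever $hb^*\leq\delta$, the phase $\Phi_h$ is smooth
near the support of $\tilde\chi$ and satisfies there
\[
 |\nabla\Phi_h|\geq c\,,\qquad
 |\partial_y^\nu\partial_h^l\Phi_h|\leq C_{\nu,l}\,(b^*)^l .
\]
Repeated integration by parts in $y$ then gives
\begin{equation}\label{eq:ibp}
 |\partial_h^l\partial_k^jI(h,k)|\leq C_{j,l,M}\,(b^*)^l\langle k\rangle^{-M}
 \qquad\text{if }hb^*\leq\delta\,.
\end{equation}
If $hb^*>\delta$, we simply use $|I|\leq C\leq C(hb^*/\delta)^M$. Taking
expectations, we obtain \eqref{eq:J1}.

Let $T$ be the Taylor polynomial of $I$ in $h$, of degree $2n-1$, at $h=0$. If
$hb^*\leq\delta$, then $|\partial_k^j(I-T)|\leq C(hb^*)^{2n}$ by
\eqref{eq:ibp}. If $hb^*>\delta$, both $\partial_k^jI$ and $\partial_k^jT$ are
bounded by $C\langle b^*\rangle^{2n+2\alpha}$, and we may insert the factor
$(hb^*/\delta)^{2n}\geq1$. In either case
\[
 |\partial_k^j(I-T)|\leq Ch^{2n}\langle b^*\rangle^{4n+2\alpha}.
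\]
The coefficients of the odd powers of $h$ in $T$ are odd functions of $b$, and
hence have mean zero. This proves \eqref{eq:J2}.
\end{proof}

By \eqref{eq:dyadic} and \eqref{eq:J1} with $M=d+1$, the limit
\[
 \Theta(h,g)=\lim_{L\to\infty}\Theta_L(h,g)
\]
exists locally uniformly for $h\geq0$ and $g>0$, and is continuous there.
Furthermore,
\begin{equation}\label{eq:Theta}
 |\Theta_L(h,g)|\leq C(1+g^{-d-1}+h^{d+1})\,.
\end{equation}
A change of variable gives, for $h>0$,
\begin{equation}\label{eq:scaling}
 \Theta(h,g)=h^d\,\Theta(1,gh^\alpha)\,.
\end{equation}
Note that $\Theta(0,1)$ is the oscillatory integral $\int e^{-i\phi}dx$.

\subsection{Proof of Theorem \ref{thm:2}}

Suppose that $\PP$ has only finitely many eigenvalues
$\lambda_1,\dots,\lambda_\nu$, counted with multiplicity, where $\nu\geq0$. We
show that $\phi$ is then of the exceptional type described in the theorem.

By Lemma \ref{lem:schatten} we may use \eqref{eq:trace} with $R=I$. For large
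$N$, \eqref{eq:diag} and \eqref{eq:Theta} allow us to pass to the limit under
the integral sign. By Lidskii's theorem we obtain, for all $r>0$,
\[
 \sum_{j=1}^\nu(\lambda_j+r)^{-N}=\int_0^\infty
 \frac{t^{N-1}e^{-rt}}{(N-1)!}\,(4\pi t)^{-d/2}\,\Theta(\sqrt t,t)\,dt\,.
\]
As the Laplace transform is injective,
$\Theta(\sqrt t,t)=(4\pi t)^{d/2}\sum_je^{-t\lambda_j}$. Let
$\gamma=2/(\alpha+2)\in(0,1)$. With the aid of \eqref{eq:scaling} we get
\begin{equation}\label{eq:finite}
 \Theta(\sqrt a,g)=(4\pi a)^{d/2}\sum_{j=1}^\nu
 \exp\big(-a^{1-\gamma}g^\gamma\lambda_j\big)\,,\qquad a,g>0\,.
\end{equation}

Fix an integer $n$ with $2n>d+2\alpha$. For a function $f$ of the variable
$a$, let
\[
 \Dg f=\sum_{l=0}^n(-1)^l\binom nl f(l+1)\,.
\]
For smooth real $f$ we have $\Dg f=(-1)^nf^{(n)}(a_0)$ for some
$a_0\in[1,n+1]$. Thus $\Dg$ annihilates the polynomials of degree less than
$n$, whereas $\Dg a^s\neq0$ for $s\in\R\setminus\Z$. Also,
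\begin{equation}\label{eq:positive}
 \Dg e^{-au}=e^{-u}(1-e^{-u})^n>0\qquad\text{for }u>0\,.
\end{equation}
Set $\Psi_L(g)=\Dg\,\Theta_L(\sqrt a,g)$. This is a smooth function of
$g\in\R$, and $\Psi_L(0)=0$. By \eqref{eq:J2},
\[
 \big|\partial_g^j\,\Dg J(\sqrt a/\ell,g\ell^\alpha)\big|
 \leq C\ell^{2\alpha-2n}\,,\qquad j\leq2\,,\ \ell\geq1\,,\ g\in\R\,.
\]
It follows from \eqref{eq:dyadic} that $\Psi_L$ converges in $C^2(\R)$, as
$L\to\infty$, to a function $\Psi$. We have $\Psi(0)=0$, and
$\Psi(g)=\Dg\,\Theta(\sqrt a,g)$ for $g>0$.

\medskip\noindent
{\bf Step 1}: The spectrum is empty.

As $g\downarrow0$ we have $\Psi(g)=O(g)$, whereas by \eqref{eq:finite}
\[
 (4\pi)^{-d/2}\Psi(g)=\nu\,\Dg a^{d/2}
 -g^\gamma\Big(\sum_j\lambda_j\Big)\Dg a^{d/2+1-\gamma}+O(g^{2\gamma})\,.
\]
Both displayed coefficients must therefore vanish. If $d$ is odd, the first
one gives $\nu=0$. If $d$ is even, the second one gives $\sum_j\lambda_j=0$.
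But $\Re\lambda_j=\|\nabla u_j\|^2>0$ for a normalized eigenfunction $u_j$,
and so again $\nu=0$.

By \eqref{eq:finite}, $\Theta(h,g)=0$ for all $h,g>0$. Consequently,
\begin{equation}\label{eq:zero}
 \Psi''(0)=0\qquad\text{and}\qquad\int e^{-i\phi}dx=\Theta(0,1)=0\,.
\end{equation}

\medskip\noindent
{\bf Step 2}: $\phi$ is a polynomial.

For a real continuous function $v$ of polynomial growth, let
\[
 Q[v](x)=\Dg\;\E\Big(\int_0^1v(x+\sqrt a\,b_s)\,ds\Big)^2 ,
\]
so that $\Psi_L''(0)=-\int\chi_LQ[\phi]\,dx$. Let $\phi_L=\chi_L\phi$ and
$\phi_\infty=\phi$. We claim that
\begin{equation}\label{eq:Q}
 |Q[\phi_L](x)|\leq C\jx^{2\alpha-2n}\qquad
 \text{uniformly for }1\leq L\leq\infty\,.
\end{equation}
This is clear for $|x|\leq1$. For $|x|\geq1$ we argue as in Lemma \ref{lem:J},
using the uniform bounds
$|\partial^\mu\phi_L(y)|\leq C_\mu|y|^{\alpha-|\mu|}$. For $h\leq\sqrt{n+1}$ we
compare $\big(\int_0^1\phi_L(x+hb_s)\,ds\big)^2$ with its Taylor polynomial of
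degree $2n-1$ in $h$. If $hb^*\leq|x|/2$, the difference is at most
$C(b^*)^{2n}|x|^{2\alpha-2n}$. Otherwise, both are bounded by
$C|x|^{2\alpha}\langle b^*\rangle^{2n+2\alpha}$, and we may insert the factor
$(2hb^*/|x|)^{2n}\geq1$. The mean of the Taylor polynomial is a polynomial in
$a=h^2$ of degree less than $n$, and is annihilated by $\Dg$. This proves
\eqref{eq:Q}.

Since $2n>d+2\alpha$, dominated convergence and \eqref{eq:zero} give
\[
 \lim_{L\to\infty}\int Q[\phi_L]\,dx=\int Q[\phi]\,dx=-\Psi''(0)=0\,.
\]
For finite $L$, the function $\phi_L$ is real and has compact support. By
Plancherel's formula,
\[
 \int Q[\phi_L]\,dx=(2\pi)^{-d}\int|\hat\phi_L(\xi)|^2\,\Gamma_n(\xi)\,d\xi\,,
\]
where
\begin{align*}
 \Gamma_n(\xi)&=\int_0^1\!\!\int_0^1
 \Dg\,\E\,e^{i\sqrt a\,\xi\cdot(b_s-b_{s'})}\,ds\,ds'\\
 &=\int_0^1\!\!\int_0^1\Dg\,e^{-a|s-s'|(1-|s-s'|)|\xi|^2}\,ds\,ds'\,.
\end{align*}
The function $\Gamma_n$ is continuous and, by \eqref{eq:positive}, strictly
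positive for $\xi\neq0$. Hence $\hat\phi_L\to0$ in
$L^2_{loc}(\R^d\setminus\{0\})$. Since $\hat\phi_L\to\hat\phi$ in
$\mathcal S'$, the distribution $\hat\phi$ is supported at the origin. Thus
$\phi$ is a polynomial, of degree $m=\alpha\geq2$.

\medskip\noindent
{\bf Step 3}: $m$ is odd, and $m<d$.

If $m$ were even, Theorem \ref{thm:3} with $R=-I$ would provide infinitely
many eigenvalues. Hence $m$ is odd, and $m\geq3$.

As $|\nabla\phi|\geq c|x|^{m-1}$, integration by parts shows in the usual way
that $\int e^{-i\phi}dx$ may also be computed with the cutoff
$e^{-\eta|x|^m}$. In polar coordinates this gives
\[
 \int e^{-i\phi}dx=\frac{\Gamma(d/m)}m\,\lim_{\eta\downarrow0}
 \int_{\mathbb S^{d-1}}(\eta+i\phi)^{-d/m}\,dS\,.
\]
If $m>d$, the real part of the integrand is at least
$\cos(\frac{\pi d}{2m})\,|\eta+i\phi|^{-d/m}$, which has a positive lower bound
for $\eta\leq1$. If $m=d$, the real part equals $\eta/(\eta^2+\phi^2)$, and its
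integral is at least $(2\eta)^{-1}$ times the measure of
$\{|\phi|\leq\eta\}\subset\mathbb S^{d-1}$. This measure is at least $c\eta$,
since the odd function $\phi$ vanishes on a non-empty smooth hypersurface of
the sphere. In both cases $\Re\int e^{-i\phi}dx>0$, contrary to
\eqref{eq:zero}.

Hence $3\leq m<d$. Together with \eqref{eq:zero}, this completes the proof.
\qed

\section{Examples}
\label{sec:5}

\subsection{Polynomial potentials in the plane}

\begin{corollary}
Let $\phi$ be a real polynomial in two variables, of degree $m\geq2$, whose
principal part has no repeated real linear factor. Then the generalized
eigenfunctions of $-\Delta+i\phi$ are complete in $L^2(\R^2,\C)$.
\end{corollary}

\begin{proof}
The assumption on the principal part is equivalent to \eqref{eq:nd}, and so
Theorem \ref{thm:1} applies if $m\geq3$. If $m=2$, a Euclidean motion reduces
the operator, up to an additive constant, to a sum of two operators
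$-d^2/dx_j^2+ic_jx_j^2$ with $c_j\in\R\setminus\{0\}$. Each of them has a
complete system by the classical criterion \cite[\S4.1]{AH}, and the tensor
products are then complete.
\end{proof}

For $m\geq3$, Theorem \ref{thm:1} allows us to add a constant magnetic field,
and any real polynomial of degree less than $m$ which is bounded from below.
In particular, the complex H\'enon--Heiles oscillator (cf.\ \cite{BDMS})
\[
 -\Delta+x_1^2+x_2^2+ig\Big(x_1x_2^2-\frac{x_1^3}3\Big)\,,
 \qquad g\in\R\setminus\{0\}\,,
\]
has a complete system of generalized eigenfunctions. For every $\epsilon>0$,
all but finitely many of its eigenvalues satisfy
$|\arg\lambda|\leq\pi/5+\epsilon$.

\subsection{Electric currents and induced magnetic fields}

\begin{corollary}
For every $n\geq2$, the operator \eqref{eq:zn} has infinitely many eigenvalues
in $L^2(\R^2,\C)$.
\end{corollary}

\begin{proof}
Let $B=\Re(x_1+ix_2)^n$. After a gauge transformation we may take
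$A=(n+2)^{-1}B\,(-x_2,x_1)$. Since $|\nabla\phi|=n|x|^{n-1}$, Lemma
\ref{lem:schatten} applies. Let $q$ be a prime divisor of $n$. The rotation by
$2\pi/q$ preserves $B$ and $\phi$, and hence satisfies the assumptions of
Theorem \ref{thm:3}.
\end{proof}

In view of \cite{AHP}, the case $n=1$ is thus the only one among all $n\geq1$
in which the spectrum is empty.

\subsection{The semiclassical limit}

Let $\phi$ be smooth and real on the torus $\mathbb T^d$, and let $E$ be a
critical value. Suppose that, at each critical point in $\phi^{-1}(E)$, the
Taylor series of $\phi-E$ has a first non-zero homogeneous term, and that this
term has no critical point other than $0$. Let $\phi_m$ be one of these terms
of maximal degree $m$. The main theorem of \cite[\S1.2]{ABM} associates with
each eigenvalue $\mu$ of $-\Delta+i\phi_m$ an eigenvalue
\[
 iE+h^{2m/(m+2)}\big(\mu+o(1)\big)
\]
of $-h^2\Delta+i\phi$. By Theorem \ref{thm:2} there are infinitely many such
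$\mu$ if $m$ is even or $m\geq d$, and hence always if $d\leq3$. In all these
cases the width $h^{2m/(m+2)}$ of the spectrum-free region found in \cite{ABM}
is of optimal order.

\subsection{A degenerate potential with empty spectrum}

\begin{proposition}
The operator $\PP=-\Delta+ix_1^2x_2$ in $L^2(\R^2,\C)$ has an empty spectrum.
\end{proposition}

\begin{proof}
After a Fourier transform in $x_2$, with dual variable $\eta$, the operator
becomes $-\partial_{x_1}^2+\eta^2-x_1^2\partial_\eta$. For $a>0$, the weight
$w(\eta)=\exp(2a^2\arctan\eta)$ defines an equivalent scalar product
$\langle\cdot,\cdot\rangle_w$. For $u\in C_0^\infty$ we have
\begin{align*}
 \Re\langle\PP u,u\rangle_w
 &=\int\Big(|\partial_{x_1}\hat u|^2+\frac{a^2x_1^2}{1+\eta^2}|\hat u|^2
 +\eta^2|\hat u|^2\Big)w\,dx_1\,d\eta\\
 &\geq\Lambda(a)\,\|u\|_w^2\,,\qquad\text{where }\
 \Lambda(a)=\inf_{\eta\in\R}\Big(\eta^2+\frac a{\langle\eta\rangle}\Big)\,.
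\end{align*}
This inequality extends to $D(\PP)$. The half-plane $\Re\lambda<\Lambda(a)$
contains the point $-1\in\rho(\PP)$, and is therefore contained in
$\rho(\PP)$. Finally, $\Lambda(a)\to\infty$ as $a\to\infty$.
\end{proof}

Here $m=3>d$, and the potential is a homogeneous polynomial. The only
assumption of Theorems \ref{thm:1} and \ref{thm:2} which fails is
non-degeneracy, and it fails only along the line $x_1=0$.

\end{document}
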